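\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jx}{\langle\xi\rangle}

\begin{document}
\title{\sf Sharp attraction, optimal origins and a second anomalous
exponent in Barenblatt's nonlinear diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Localised non-negative solutions of Barenblatt's equation of
elasto-plastic filtration are known to approach a similarity solution.
We determine how they approach it, in every dimension and for every size
of the step in diffusivity. The relative error is $O(t^{-1/2})$. A
distinguished origin in space and time reduces it to $O(t^{-\mu})$, where
$\mu$ is a second anomalous exponent, and we prove an expansion up to
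order $t^{-2\mu}$. Both rates are sharp. In two or more dimensions, when
diffusion is faster during unloading, $\mu<1$: anisotropy then outlasts
any error in the time origin. We also find the projection of initial
conditions without expanding in the step, and the first-order amplitude
for data far from the similarity solution.
\end{abstract}

\tableofcontents

\section{Introduction}

Filtration through an elasto-plastic medium is modelled
\cite[\S3.2]{B} by
\begin{equation}\label{pde}
\theta_t=F(\Delta\theta),\qquad
F(q)=\begin{cases}q,&q\ge0,\\ kq,&q\le0,\end{cases}\qquad
k=1+\epsilon>0,
\end{equation}
for $x\in\R^n$. By a \emph{release} we mean continuous initial data
$\theta_0\not\equiv0$, given at $t=0$, with
$0\le\theta_0\le Ce^{-c|x|^2}$ for some $C,c>0$. The bounded viscosity
solution is unique and obeys the comparison principle. Since $F$ is convex
or concave, the solution is classical for $t>0$ by the Evans--Krylov
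theorem \cite[Ch.~XIV]{L}.

Kamin, Peletier and V\'azquez \cite{KPV} proved the following, which
Armstrong and Trokhimtchouk \cite[Theorems 1.1, 1.2]{AT} extended to general
homogeneous uniformly parabolic equations. For exactly one $\beta>0$ there
is a positive solution $\Theta=t^{-\beta}\Psi(x/\sqrt t)$ with Gaussian
decay. It is unique up to a factor, and hence radial; we normalise by
$\int\Psi=1$. For every release there is $a>0$ such that
\begin{equation}\label{known}
t^\beta\theta(\sqrt t\,\xi,t)\to a\Psi(\xi)
\quad\text{locally uniformly as }t\to\infty.
\end{equation}
The dependence of $\beta$ on $\epsilon$ is studied in \cite{GMOL,AV,CW}.

The limit \eqref{known} comes with no rate. In one dimension Barenblatt
\cite[\S8.3.2]{B} analysed the linearised stability of $\Theta$. Suslov and
Roberts \cite{SR} used centre manifolds, for $n=1$ and small $\epsilon$, to
predict that nearby solutions have transients of relative size about
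$t^{-1/2}$. They also projected initial conditions to first order in
$\epsilon$ and proposed a rule for placing the origin. The attraction
theorem they invoke needs a smooth nonlinearity, whereas $F$ is only
Lipschitz and acts on the highest derivative. We know of no earlier proof
of a rate for the nonlinear problem.

Given an origin $(x_1,t_1)$, use as in \cite{W,SR} the variables
\begin{equation}\label{frame}
T=t+t_1,\qquad \tau=\log T,\qquad \xi=\frac{x-x_1}{\sqrt T},\qquad
\theta=T^{-\beta}\phi(\xi,\tau).
\end{equation}
Then $\Psi$ is a fixed point of
\begin{equation}\label{phi}
\phi_\tau=F(\Delta\phi)+\tfrac12\xi\cdot\nabla\phi+\beta\phi .
\end{equation}
Section~\ref{Sgap} shows that the linearisation $\cL$ about $\Psi$ is
self-adjoint, with discrete spectrum, in a weighted space $H$. Changes of
amplitude, position and time origin generate the invariant subspace
\[
E=\operatorname{span}\{\Psi,\ \partial_1\Psi,\dots,\partial_n\Psi,\ W\},
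\qquad W=\Theta_t(\cdot,1).
\]
Let $\mu$ be the least eigenvalue of $-\cL$ on $E^\perp$.

\begin{theorem}\label{main}
Let $n\ge1$ and $\epsilon>-1$. For every release there are unique $a>0$,
$x_0\in\R^n$, $t_0\in\R$ and
$\varphi_\lambda\in\ker(\cL+\lambda)\cap E^\perp$ such that, in the
variables \eqref{frame} with origin $(x_0,t_0)$,
\begin{equation}\label{expansion}
\theta=\frac a{T^{\beta}}\Big[\Psi(\xi)
+\sum_{\mu\le\lambda<2\mu}T^{-\lambda}\varphi_\lambda(\xi)
+O\big(T^{-2\mu}\log T\;e^{-|\xi|^2/8}\big)\Big]
\end{equation}
as $t\to\infty$, uniformly in $x$. The logarithm may be omitted unless
$2\mu$ is an eigenvalue of $-\cL$. There are compactly supported releases
with $\varphi_\mu\neq0$, and for these no amplitude and origin make
$\Theta$ approximate $\theta$ uniformly to within $o(t^{-\beta-\mu})$.
\end{theorem}

\begin{theorem}\label{mu}
The exponent $\mu$ satisfies
\[
\begin{array}{c|ccc}
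&-1<\epsilon<0&\epsilon=0&\epsilon>0\\ \hline
n=1&1<\mu<3/2&\mu=3/2&\mu>3/2\\
n\ge2&1<\mu<3/2&\mu=1&1/2<\mu<1
\end{array}
\]
With $\kappa=(n/(2e))^{n/2}/\Gamma(n/2)$, as $\epsilon\to0$,
\[
\mu=\frac32+\frac{2\epsilon}{3\sqrt{2\pi e}}+o(\epsilon)\quad(n=1),
\qquad
\mu=1-\frac{2\kappa\epsilon}{n+2}+o(\epsilon)\quad(n\ge2).
\]
\end{theorem}

In particular the error in \eqref{known} is $O(t^{-1/2})$ for every
$\epsilon$, and is of exactly this order when $x_0\ne0$.

The removal of slow modes by symmetries is an established idea; see
Witelski and Bernoff \cite{WB}. Expansions like \eqref{expansion} were
proved by Angenent \cite{A} for the porous medium equation, and by Denzler,
Koch and McCann \cite{DKM} for fast diffusion. The difficulty here is the
kink in $F$. Section~\ref{Satt} shows that its effect is nevertheless
quadratic, and deduces attraction. Section~\ref{Smu} proves
Theorem~\ref{mu}, and Section~\ref{Samp} relates $a$ to the release.
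Sections~\ref{Sorigin} and~\ref{Ssharp} prove Theorem~\ref{main}.

\section{Symmetry fixes the spectral gap}\label{Sgap}

Write $\jx=1+|\xi|$ and $s=|\xi|^2/4$, and let a prime denote $d/ds$. Then
\[
\Delta\Psi=s\Psi''+\tfrac n2\Psi',\qquad
W=F(\Delta\Psi)=-s\Psi'-\beta\Psi .
\]
We first record the shape of the profile (compare \cite{KPV}).

\begin{lemma}\label{profile}
There is $R=2\sqrt{s_*}>0$ such that $\Delta\Psi<0$ for $|\xi|<R$ and
$\Delta\Psi>0$ for $|\xi|>R$, and $W'(s_*)>0$. As $s\to\infty$,
$\Psi\sim Cs^{\beta-n/2}e^{-s}$ and $\Delta\Psi/\Psi\sim s$. Moreover
\begin{equation}\label{lower}
|\Delta\Psi|\ge c\min\big(1,\big||\xi|-R\big|\big)e^{-|\xi|^2/4}.
\end{equation}
\end{lemma}

\begin{proof}
The function $y=-s\Psi'/\Psi$ satisfies $y(0)=0$, $W=(y-\beta)\Psi$ and
\[
sy'=y(y+1-n/2)-sF^{-1}(y-\beta).
\]
Since $\Psi$ decays faster than any power, $y$ reaches $\beta$ at a first
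point $s_*$. Wherever $y=\beta$ we have $sy'=\beta(\beta+1-n/2)$. This
number cannot be negative, by its value at $s_*$. It cannot vanish, for
uniqueness would then give $y\equiv\beta$. So $\beta>n/2-1$, every crossing
is transversal and upward, and there is only one.

For $s>s_*$ the function $e^s\Psi$ solves Kummer's equation. Decay selects
Tricomi's function $U(n/2-\beta,n/2,s)\sim s^{\beta-n/2}$, which gives the
asymptotics. These, with $\beta+1-n/2>0$ and $W'(s_*)>0$, give
\eqref{lower}.
\end{proof}

Let $d=k$ for $|\xi|<R$ and $d=1$ otherwise. Put $w=\exp\int_0^sd^{-1}$ and
$\rho=w/d$; both are comparable to $e^{|\xi|^2/4}$. The linearisation of
\eqref{phi} is
\[
\cL v=d\,\Delta v+\tfrac12\xi\cdot\nabla v+\beta v
=\rho^{-1}\nabla\cdot(w\nabla v)+\beta v .
\]
It is self-adjoint in $H=L^2(\rho\,d\xi)$, whose norm we write $\|\cdot\|$,
with form domain $V=\{v\in H:|\nabla v|\in H\}$. The embedding $V\subset H$
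is compact \cite{EK}, so the spectrum is discrete. Let $P_\lambda$ be the
orthogonal projection onto $\ker(\cL+\lambda)$.

Separate variables as $v=Y(\xi)g(s)$, where $Y$ is a homogeneous harmonic
polynomial of degree $\ell$ (so $\ell\le1$ if $n=1$). Then
$-\cL v=\lambda v$ becomes
\begin{equation}\label{ode}
d(sg''+bg')+sg'+\nu g=0,\qquad b=\tfrac n2+\ell,\quad
\nu=\beta+\lambda+\tfrac\ell2,
\end{equation}
or equivalently
\begin{equation}\label{SL}
(s^bwg')'=-\nu s^{b-1}\rho g .
\end{equation}
An eigenfunction $g$ is $C^1$ and is proportional to the Kummer functions
\begin{equation}\label{kummer}
M(\nu,b,-s/k)\quad(s<s_*),\qquad e^{-s}U(b-\nu,b,s)\quad(s>s_*).
\end{equation}
So $v$ and its first two derivatives are $O(\jx^Ce^{-|\xi|^2/4})$. By Sturm's
theory the eigenvalues are $\lambda_{\ell,j}$, $j\ge0$, where $j$ counts the
zeros of $g$, and they increase strictly with each index. For $n=1$ they
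alternate: $\lambda_{0,0}<\lambda_{1,0}<\lambda_{0,1}<\lambda_{1,1}<\cdots$.

We have $\cL\Psi=0$. Since $\Delta\Psi$ is Lipschitz and vanishes where $d$
jumps, we may apply $\partial_i$ and $\xi\cdot\nabla$ to this equation. The
result is $\cL\partial_i\Psi=-\frac12\partial_i\Psi$ and $\cL W=-W$. Now
$\partial_i\Psi=\frac12\xi_i\Psi'$, where $\Psi'<0$ by \eqref{SL}, and $W$
has one zero. Therefore, for every $\epsilon$,
\begin{equation}\label{sym}
\lambda_{0,0}=0,\qquad\lambda_{1,0}=\tfrac12,\qquad\lambda_{0,1}=1 .
\end{equation}
Thus the spectral gap is exactly $1/2$, and $\mu>1/2$. More precisely,
\begin{equation}\label{mudef}
\mu=\lambda_{1,1}\quad(n=1),\qquad
\mu=\min(\lambda_{2,0},\lambda_{1,1},\lambda_{0,2})\quad(n\ge2).
\end{equation}

\section{Similarity solutions attract at an algebraic rate}\label{Satt}

Let $\phi\ge0$ solve \eqref{phi} for $\tau\ge0$, and put $v=\phi-\Psi$. Then
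\begin{equation}\label{N}
v_\tau=\cL v+N,\qquad
N=F(\Delta\phi)-d\,\Delta\phi
=-\epsilon|\Delta\phi|\,\one_{\{\Delta\phi\,\Delta\Psi<0\}}
\end{equation}
almost everywhere, so that
\begin{equation}\label{Nb}
|N|\le|\epsilon|\,|\Delta v|\,\one_{\{|\Delta\Psi|\le|\Delta v|\}} .
\end{equation}
To use this we need a pointwise bound on $\Delta v$ that is linear in $v$.

The difference $z$ of any two solutions of \eqref{phi} satisfies
\begin{equation}\label{diff}
z_\tau=D\Delta z+\tfrac12\xi\cdot\nabla z+\beta z,
\end{equation}
with a measurable coefficient $D$ between $1$ and $k$. Schauder estimates
are therefore unavailable. We use instead the Krylov--Safonov local maximum
principle \cite[Ch.~VII]{L}. It states that a $W^{2,1}_{n+1}$ subsolution
of a uniformly parabolic equation with bounded measurable coefficients, and
with source at most $K\ge0$, satisfies $\sup z\le C(\|z_+\|_{L^2}+K)$. Here
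the norm is over a backward cylinder and the supremum over a smaller one
with the same top centre. The key is that $v_\tau=\phi_\tau$ is itself a
limit of multiples of differences of solutions.

\begin{lemma}\label{local}
Let $0<r\le1/\langle\xi_0\rangle$, $\tau_0\ge r^2$ and
$Q_r=B_r(\xi_0)\times(\tau_0-r^2,\tau_0]$. At $(\xi_0,\tau_0)$,
\[
|v|+r|\nabla v|+r^2|v_\tau|+r^2|\Delta v|
\le C\Big(\frac1{|Q_r|}\int_{Q_r}v^2\Big)^{1/2}.
\]
The same holds for $\phi$ in place of $v$.
\end{lemma}

\begin{proof}
Rescale $Q_r$ to $Q_1$. The coefficients of \eqref{diff} are then bounded
independently of $\xi_0$ and $r$. Let $|\cdot|_2$ be the norm of $L^2(Q_1)$.
The local maximum principle gives $|v|\le C|v|_2$ on $Q_{1/2}$.

Take a cut-off $\zeta$ equal to $1$ on $Q_{3/4}$ and vanishing near the
parabolic boundary of $Q_1$. Then
$|(\partial_\tau-D\Delta)(\zeta^2v)|\le C(\zeta|\nabla v|+|v|)$. Test with
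$-\Delta(\zeta^2v)$. The time derivative contributes a non-negative term,
so
\[
|\zeta^2\Delta v|_2\le C(|\zeta\nabla v|_2+|v|_2).
\]
Integration by parts also gives
$|\zeta\nabla v|_2^2\le|v|_2(|\zeta^2\Delta v|_2+C|\zeta\nabla v|_2)$.
Together these bound $\nabla v$ and $\Delta v$, and hence $v_\tau$, by
$C|v|_2$ in $L^2(Q_{3/4})$.

As \eqref{phi} is autonomous, $(\phi(\tau)-\phi(\tau-h))/h$ solves an
equation of the form \eqref{diff}. It converges to $v_\tau$ uniformly on
$Q_{3/4}$ as $h\to0$. The local maximum principle thus gives
$|v_\tau|\le C|v|_2$ on $Q_{1/2}$. At the final time, divide \eqref{diff} by
$D$. This is a Poisson equation with bounded drift and with source at most
$C|v|_2$. The interior $W^{2,p}$ estimate with $p>n$ bounds $\nabla v$, and
the equation then bounds $\Delta v$. For the last assertion, replace the
fixed point $\Psi$ by $0$.
\end{proof}

To control the tails, put
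\[
\Omega=e^{-|\xi|^2/5},\qquad \|v\|_*=\sup|v|/\Omega ,
\]
and note that $\|v\|\le C\|v\|_*$.

\begin{lemma}\label{tails}
(a) $\|v(\tau)\|_*\le e^{C\tau}\|v(0)\|_*$.

(b) Let $\gamma\ge0$. If $\|v(0)\|_*\le K$ and
$\|v(\tau)\|\le Ke^{-\gamma\tau}$ on $[0,\tau_*]$, then
$\|v(\tau)\|_*\le C_\gamma Ke^{-\gamma\tau}$ there, with $C_\gamma$
independent of $\tau_*$.
\end{lemma}

\begin{proof}
We have $\Delta\Omega/\Omega=\frac4{25}|\xi|^2-\frac{2n}5$, and
$\cL\Omega/\Omega=\beta-\frac{2n}5-\frac1{25}|\xi|^2$ for $|\xi|>R$. Since
$4/25<1/4$, Lemma~\ref{profile} provides $R_\gamma>R$ such that
\[
\cL\Omega\le-\gamma\Omega,\qquad
0\le\Delta\Omega/\Omega\le\Delta\Psi/\Psi
\qquad(|\xi|\ge R_\gamma).
\]
Let $B=K'e^{-\gamma\tau}\Omega$ with $K'\ge0$. In this exterior region
$\Psi+B$ has positive Laplacian, so it is a supersolution of \eqref{phi}.
Also $\Delta(\Psi-B)\ge(\Delta\Psi/\Psi)(\Psi-B)>0$ wherever $\Psi>B$, so
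$(\Psi-B)_+$ is a subsolution.

If $e^{-\gamma\tau}$ is replaced by $e^{C\tau}$ with $C$ large, these are
barriers on all of $\R^n$, because $F$ is Lipschitz. As $\phi\ge0$,
comparison proves (a). For (b), part (a) and Lemma~\ref{local} give
$|v|\le CKe^{-\gamma\tau}$ for $|\xi|\le R_\gamma$. Comparison in the
exterior region, with $K'$ a large multiple of $K$, finishes the proof.
\end{proof}

Let $0<h\le1$ and $\tau\ge h$. Lemma~\ref{tails}(a), and Lemma~\ref{local}
with $r=\sqrt h/\jx$, give
\begin{equation}\label{smooth}
|\nabla v|+|v_\tau|+|\Delta v|\le Ch^{-1}\jx^2\Omega\,\|v(\tau-h)\|_* .
\end{equation}
In particular \eqref{N} holds in $H$ for $\tau>0$ if $\|v(0)\|_*$ is finite.

\begin{lemma}\label{quad}
For a suitable $C$, and any $\delta\ge Ch^{-1}\|v(\tau-h)\|_*$,
\[
|N(\tau)|\le\delta\one_{S}+\delta^2e^{-|\xi|^2/7},\qquad
\|N(\tau)\|_{V^*}\le C\delta^2,
\]
where $S=\{\xi:||\xi|-R|\le\delta,\ |\xi|\le R+1\}$ and $V^*$ is dual to
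$V$ under the inner product of $H$.
\end{lemma}

\begin{proof}
For $|\xi|\le R+1$ the first bound follows from \eqref{lower}, \eqref{Nb}
and \eqref{smooth}. Elsewhere use
$|N|\le|\epsilon||\Delta v|^2/\Delta\Psi$ and
$\frac25-\frac14>\frac17$. For the second bound, note that
$e^{-|\xi|^2/7}\in H$, while the trace inequality on spheres gives
$\int_S|f|\le C\delta\|f\|_V$.
\end{proof}

If $Q$ projects onto the eigenvalues $\lambda\ge\Lambda$, the spectral
theorem gives
\begin{equation}\label{semi}
\|e^{\tau\cL}Qf\|\le C_\Lambda(1+\tau^{-1/2})e^{-\Lambda\tau}\|f\|_{V^*}.
\end{equation}
The singularity is integrable, so the $V^*$ bound suffices in Duhamel's
formula.

\begin{proposition}\label{stable}
There are $\eta_0,\gamma_0,C>0$ such that, if
$\eta=\|\phi(0)-\Psi\|_*\le\eta_0$, then for some $a>0$ with
$|a-1|\le C\eta$,
\[
\|\phi(\tau)/a-\Psi\|_*\le C\eta e^{-\gamma_0\tau}.
\]
For any release and any origin,
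$\|\phi(\tau)/a-\Psi\|_*=O(e^{-\gamma_0\tau})$ as $\tau\to\infty$, with the
$a$ of \eqref{known}.
\end{proposition}

\begin{proof}
Define $a_1$ by $P_0\phi(1)=a_1\Psi$, so that $|a_1-1|\le C\eta$. Use
Lemma~\ref{tails}(a), Lemma~\ref{quad} with $h=1$, and Duhamel's formula
from $\tau=1$. They give
\[
\|\phi(\tau)-a_1\Psi\|\le C\eta e^{-\tau/2}+C(\tau_*)\eta^2
\qquad(0\le\tau\le\tau_*).
\]
The first term absorbs the second when $\eta\le\eta_0(\tau_*)$. Then
Lemma~\ref{tails}(b), applied to the solution $\phi/a_1$, gives
$\|\phi(\tau_*)/a_1-\Psi\|_*\le C'\eta e^{-\tau_*/2}$ with $C'$ independent
of $\tau_*$. Fix $\tau_*$ so that this is at most $\eta/2$, and iterate. The
successive factors satisfy $|a_j-1|\le C2^{-j}\eta$. The first claim follows
with $a=\prod a_j$ and $\gamma_0=(\log2)/\tau_*$.

Any release lies below $C\Theta(\cdot,t_*)$ for large $C$ and $t_*$. By
comparison, $\phi\le Ce^{-2|\xi|^2/9}$ for large $\tau$, whatever the origin.
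As $2/9>1/5$, \eqref{known} now implies $\|\phi/a-\Psi\|_*\to0$. So the first
claim applies from some time on.
\end{proof}

\section{The next exponent is anomalous}\label{Smu}

For linear diffusion all the modes are derivatives of the Gaussian. Here the
derivatives beyond the symmetry modes have a kink at $s_*$, and the sign of
the kink decides which way the eigenvalue moves.

\begin{proof}[Proof of Theorem~\ref{mu}]
Where $d$ is constant, differentiating \eqref{ode} raises both $b$ and $\nu$
by one. So away from $s_*$, $h_1=W'$ solves \eqref{ode} with
$(\ell,\lambda)=(1,\frac32)$, and $h_2=\Psi''$ solves it with
$(\ell,\lambda)=(2,1)$. Both are continuous. Let $[\,\cdot\,]$ denote the
jump across $s_*$, outer value minus inner. The equation for $W$, and the
derivative of $s\Psi''+\frac n2\Psi'=W/d$, give
\begin{equation}\label{jumps}
[h_1']=-\frac\epsilon kW'(s_*),\qquad
[h_2']=\frac{\epsilon}{ks_*}W'(s_*).
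\end{equation}
Equation \eqref{SL} for $g=-\Psi'>0$ shows that $h_2>0$. For $g=W$ it shows
that $s^{n/2}wW'$ increases from $0$ on $(0,s_*)$ and decreases strictly
afterwards. Since $W\to0$ from above, $h_1$ has exactly one zero.

Each $h=h_i$ is thus an eigenfunction, in $L^2(s^{b-1}\rho\,ds)$, of the
form
\[
\int_0^\infty s^bw\,g'^2\,ds+\sigma g(s_*)^2,\qquad
\sigma=s_*^bw(s_*)\frac{[h']}{h(s_*)} .
\]
Sturm's oscillation theorem applies to this form too, as Wronskians are
continuous at $s_*$. So $h_1$ has index $j=1$ and $h_2$ has index $j=0$.

The eigenvalues of $\cL$ correspond to $\sigma=0$, and by the min--max
principle each eigenvalue of the form is non-decreasing in $\sigma$. For
$\epsilon\ne0$ the two eigenvalues being compared cannot coincide. If they
did, \eqref{kummer} and $h(s_*)\ne0$ would make the $C^1$ eigenfunction a
multiple of $h$, which has a kink. By \eqref{jumps}, therefore,
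\[
\operatorname{sign}(\lambda_{1,1}-\tfrac32)=\operatorname{sign}\epsilon,
\qquad
\operatorname{sign}(\lambda_{2,0}-1)=-\operatorname{sign}\epsilon
\quad(n\ge2).
\]
From \eqref{sym}, $\lambda_{2,0}>\frac12$ and
$\lambda_{1,1},\lambda_{0,2}>1$. The table now follows from \eqref{mudef}.

Next let $\epsilon\to0$. Then $\beta\to n/2$, because $2\beta/n$ lies between
$k$ and $1/k$ \cite[\S3]{AT}. Also $s_*\to n/2$, because $s_*$ is the first
zero of $M(\beta+1,n/2,-s/k)$, which tends to $(1-2s/n)e^{-s}$. Since
$we^{-s}$ and $\rho e^{-s}$ tend uniformly to $1$, min--max gives
$\lambda_{\ell,j}\to j+\ell/2$. In particular $\mu=\lambda_{2,0}$ for $n\ge2$
and small $\epsilon$.

Let $g$ be the true eigenfunction corresponding to $h$, with eigenvalue
$\lambda$ and $g(0)=h(0)$. Let $\lambda_h$ be $\frac32$ for $h_1$ and $1$ for
$h_2$. Green's identity for \eqref{SL} reads
\[
(\lambda_h-\lambda)\int_0^\infty s^{b-1}\rho\,gh\,ds
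=s_*^bw(s_*)[h']\,g(s_*).
\]
Scale so that $\Psi(0)=1$. By \eqref{kummer}, $g$ and $h$ are uniformly
$O((1+s)^Ce^{-s})$ and have a common limit. This is $(1+\frac n2-s)e^{-s}$
for $h_1$ and $e^{-s}$ for $h_2$. In both cases the integral tends to
$\Gamma(\frac n2+2)$. The right side is
$\mp\epsilon(n/2)^{n/2+1}e^{-n/2}+o(\epsilon)$ respectively. Hence
\[
\lambda_{1,1}=\frac32+\frac{2\kappa\epsilon}{n+2}+o(\epsilon),\qquad
\lambda_{2,0}=1-\frac{2\kappa\epsilon}{n+2}+o(\epsilon).
\]
Finally, $\kappa=1/\sqrt{2\pi e}$ when $n=1$.
\end{proof}

\section{The amplitude depends nonlinearly on the release}\label{Samp}

Put $Z=\rho\Psi/\|\Psi\|^2$, so that $P_0f=\Psi\int Zf$. For $n=1$, $Z$ is the
exact solution of the adjoint problem which \cite[\S4]{SR} solves to first
order in $\epsilon$. The error of this linear projection has a fixed sign.

\begin{proposition}
For any release, and any origin with $t_1>0$,
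\begin{equation}\label{amp}
a=t_1^{\beta-n/2}\int Z\Big(\frac{x-x_1}{\sqrt{t_1}}\Big)\theta_0\,dx
-\epsilon\int_{\log t_1}^\infty\int_{\{\Delta\phi\,\Delta\Psi<0\}}
Z|\Delta\phi|\,d\xi\,d\tau .
\end{equation}
So the linear projection bounds $a$ from above if $\epsilon>0$, and from
below if $\epsilon<0$.
\end{proposition}

\begin{proof}
By comparison and Lemma~\ref{local}, the functions $\phi$, $\nabla\phi$,
$\Delta\phi$ and $\phi_\tau$ have Gaussian decay for $t>0$. On the other hand
$w\Psi$ and $w\nabla\Psi$ grow at most polynomially. Two integrations by
parts give $\int Z\cL\phi=0$. Thus $\frac d{d\tau}\int Z\phi=\int ZN$.
Integrate in $\tau$, noting that $N$ has one sign and that
$\int Z\phi\to a$.
\end{proof}

For a release far from the similarity solution, the amplitude is nonlinear
in $\theta_0$ already at first order in $\epsilon$.

\begin{proposition}
Fix a compactly supported release $\theta_0\in C^2$ of mass $m$, and let
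$u=e^{t\Delta}\theta_0$. As $\epsilon\to0$,
\begin{equation}\label{first}
a=m-\epsilon\int_0^\infty\Big(\frac12\|\Delta u(t)\|_{L^1}
-\frac{\kappa m}{1+t}\Big)dt+o(\epsilon).
\end{equation}
\end{proposition}

\begin{proof}
Use the origin $(0,1)$. Since $\int\Delta\phi=0$, integrating \eqref{phi}
gives
\[
\frac d{d\tau}\int\phi=-\frac\epsilon2\|\Delta\phi\|_{L^1}
+\Big(\beta-\frac n2\Big)\int\phi .
\]
The case $\phi=\Psi$ shows that
$\beta-\frac n2=\frac\epsilon2\|\Delta\Psi\|_{L^1}$. Hence, exactly,
\[
\log\frac am=-\frac\epsilon2\int_0^\infty I\,d\tau,\qquad
I=\frac{\|\Delta\phi\|_{L^1}}{\|\phi\|_{L^1}}-\|\Delta\Psi\|_{L^1}.
\]
It remains to pass to the limit in this integral.

Since $(\beta,s_*)\to(\frac n2,\frac n2)$, the formulae \eqref{kummer} show
that Lemma~\ref{profile} holds uniformly for small $\epsilon$. They also
show that $\Psi\to G=(4\pi)^{-n/2}e^{-s}$ in $\|\cdot\|_*$, and that
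$\|\Delta\Psi\|_{L^1}\to\|\Delta G\|_{L^1}=2\kappa$. The gap is always $1/2$.
So the constants of Section~\ref{Satt} are uniform for small $\epsilon$.

Comparison gives $0\le\phi\le C\Psi$. By the stability of viscosity
solutions and the Evans--Krylov estimates, $\theta\to u$ locally uniformly,
together with two space derivatives when $t>0$. With \eqref{smooth}, this
shows that $I$ converges for each $\tau>0$.

Now fix $\tau_1$ so large that the rescaled $u/m$ is within $\eta_0/2$ of $G$
in $\|\cdot\|_*$ at time $\tau_1$. For small $\epsilon$,
Proposition~\ref{stable} applies to $\phi/m$ from that time. It gives
$|I|\le Ce^{-\gamma_0\tau}$ for $\tau\ge\tau_1+1$. At earlier times
$\|\phi\|_{L^1}\ge c$. Also $|\theta_t|\le C$, by comparison with
$\theta_0\pm Ct$ and with time translates, so $|\Delta\phi|\le C$. The
geometric mean of this bound and \eqref{smooth} gives $|I|\le C\tau^{-1/2}$.
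Dominated convergence and the substitution $t=e^\tau-1$ yield \eqref{first}.
\end{proof}

The divergence subtracted in \eqref{first} is the logarithm found in the
formal perturbation theory of \cite{GMOL}. The coefficient of $\epsilon$ is
not additive in $\theta_0$: for two distant releases the Laplacians have
opposite signs on an open set, so the triangle inequality in $L^1$ is strict.
No linear projection can therefore be correct to first order for all
releases.

\section{One origin in space and time is optimal}\label{Sorigin}

The quadratic estimate turns any decay rate into an expansion up to twice
that rate.

\begin{lemma}\label{double}
In the setting of Section~\ref{Satt}, suppose that
$\|v(\tau)\|_*\le Ke^{-\gamma\tau}$ for $\tau\ge0$, where $\gamma>0$. For
$\lambda<2\gamma$ the limits
$\varphi_\lambda=\lim e^{\lambda\tau}P_\lambda v(\tau)$ exist, have norm at
most $C(K+K^2)$, and vanish if $\lambda<\gamma$. The remainder
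$z=v-\sum_{\lambda<2\gamma}e^{-\lambda\tau}\varphi_\lambda$ satisfies
\begin{equation}\label{rem}
\|z\|+\sup_\xi e^{|\xi|^2/8}|z|\le C(K+K^2)(1+\tau)e^{-2\gamma\tau}.
\end{equation}
The factor $1+\tau$ is needed only if $2\gamma$ is an eigenvalue of $-\cL$.
\end{lemma}

\begin{proof}
Lemma~\ref{quad} gives $\|N\|_{V^*}\le CK^2e^{-2\gamma\tau}$ for $\tau\ge1$.
Integrate
\begin{equation}\label{mode}
\frac d{d\tau}\big(e^{\lambda\tau}P_\lambda v\big)=e^{\lambda\tau}P_\lambda N
\end{equation}
over $(\tau,\infty)$ if $\lambda<2\gamma$, and over $(1,\tau)$ if
$\lambda=2\gamma$. For the rest of the spectrum use Duhamel's formula and
\eqref{semi}. This proves everything but the pointwise bound.

For that, note that $z_\tau=\cL z+N$, and that the bound is immediate for
$\tau\le2$. For $\tau\ge2$, Lemma~\ref{quad} holds on $[\tau-1,\tau]$ with
$\delta=CKe^{-\gamma\tau}$. Let $\chi$ be the radial solution of
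$-\min(1,k)\Delta\chi=\delta\one_S$ with $\chi(0)=0$. The shell $S$ has width
at most $2\delta$, so $|\nabla\chi|\le C\delta^2$. On any fixed ball,
therefore, $|\chi|\le C\delta^2$ and
\[
(\partial_\tau-\cL)(\pm z-\chi)=\pm N+\cL\chi\le C\delta^2 .
\]
The local maximum principle and the bound on $\|z\|$ give \eqref{rem} on
fixed balls. For $|\xi|>R$ we have
$\cL e^{-|\xi|^2/8}=(\beta-\frac n4-\frac1{16}|\xi|^2)e^{-|\xi|^2/8}$. So
outside a large ball, $e^{-|\xi|^2/8}$ times the right side of \eqref{rem} is
a barrier for $\pm z$.
\end{proof}

The lemma can be iterated. Suppose $\Lambda>\gamma$ and no non-zero
$\varphi_\lambda$ has $\lambda<\Lambda$. Then \eqref{rem} and
Lemma~\ref{tails}(b) improve $\gamma$ to $\min(\Lambda,3\gamma/2)$. Finitely
many such steps give $\|v\|_*=O(e^{-\Lambda\tau})$.

\begin{proof}[Proof of the expansion in Theorem~\ref{main}]
Divide $\theta$ by the $a$ of \eqref{known}. For any origin,
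Proposition~\ref{stable} and the iteration give $\|v\|_*=O(e^{-\tau/2})$. So
$\varphi_{1/2}$ is defined, and it is a combination of the $\partial_i\Psi$.
If it vanishes, the iteration reaches the rate $\min(1,\mu)>\frac12$, and
then $\varphi_1$ is defined too.

Adding $y$ to $x_1$, or $h$ to $t_1$, replaces $\phi(\xi)$ at a given $t$ by
\[
\phi(\xi+yT^{-1/2})\qquad\text{or}\qquad
(1+h/T)^\beta\phi\big(\xi\sqrt{1+h/T}\big).
\]
Insert the expansion of Lemma~\ref{double} and apply Taylor's formula to its
explicit terms. The first change adds $y\cdot\nabla\Psi$ to $\varphi_{1/2}$.
The second preserves each $\varphi_\lambda$ with $\lambda<1$, and subtracts
$hW$ from $\varphi_1$ when that is defined.

So start from the origin $(0,1)$ and define $x_0$ by
$\varphi_{1/2}=-x_0\cdot\nabla\Psi$. For the origin $(x_0,1)$ we have
$\varphi_{1/2}=0$. Write the component of its $\varphi_1$ along $W$ as
$(t_0-1)W$. Then $(x_0,t_0)$ is the only origin with $\varphi_{1/2}=0$ and
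$\varphi_1\perp W$. For this origin no mode below $\mu$ survives, so
$\|v\|_*=O(e^{-\mu\tau})$. Lemma~\ref{double} with $\gamma=\mu$ gives
\eqref{expansion}. Conversely, as $2\mu>1$, \eqref{expansion} forces
$\varphi_{1/2}=0$ and $\varphi_1\perp W$. This proves uniqueness.
\end{proof}

The optimal origin can be read off from moments:
\[
x_0=\lim_{t\to\infty}\frac{\int x\,\theta\,dx}{\int\theta\,dx},\qquad
t_0=\lim_{t\to\infty}\left(
\frac{\int|x-x_0|^2\theta\,dx}{\int|\xi|^2\Psi\,d\xi\,\int\theta\,dx}-t\right).
\]
The first formula follows from \eqref{expansion} because $\mu>\frac12$. For
the second, any $\varphi_\lambda$ in \eqref{expansion} with $\lambda\le1$
involves only $\ell\ge2$, and so has no radial moments.

\section{The correction terms do occur}\label{Ssharp}

Near the similarity solution, orthogonal projection in $H$ determines all
the constants in \eqref{expansion} to leading order, for every $\epsilon$.

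\begin{proposition}\label{proj}
Let $\theta_0=\Psi+\eta f\ge0$, where $|f|+|\nabla f|\le C_0e^{-2|x|^2/9}$.
As $\eta\downarrow0$, uniformly in such $f$,
\[
(a-1)\Psi-x_0\cdot\nabla\Psi+(t_0-1)W
+\sum_{\mu\le\lambda<2\mu}\varphi_\lambda
=\eta\sum_{\lambda<2\mu}P_\lambda f+o(\eta)\quad\text{in }H.
\]
\end{proposition}

\begin{proof}
Follow the three origins of the last proof. Each time the initial distance
from $\Psi$ is $O(\eta)$ in $\|\cdot\|_*$, so Proposition~\ref{stable} and
Lemma~\ref{double} apply with $K=O(\eta)$. They give in turn
$|a-1|+|x_0|\le C\eta$, then $|t_0-1|\le C\eta$, and finally
$\|v(\tau)\|_*\le C\eta e^{-\mu\tau}$ for $v=\phi/a-\Psi$ and the optimal
origin. At the initial time $\tau_0=\log t_0$, Taylor's formula gives, in
$H$,
\begin{align*}
v(\tau_0)&=a^{-1}t_0^\beta\theta_0(x_0+\sqrt{t_0}\,\xi)-\Psi\\
&=\eta f-(a-1)\Psi+x_0\cdot\nabla\Psi-(t_0-1)W+O(\eta^2).
\end{align*}
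By \eqref{mode} and Lemma~\ref{quad}, for $\lambda<2\mu$ and $0<h\le1$,
\[
\varphi_\lambda=e^{\lambda(\tau_0+h)}P_\lambda v(\tau_0+h)+O(\eta^2/h^2),
\]
where $\varphi_\lambda=0$ for $\lambda<\mu$. The functions $v/\eta$ solve
equations \eqref{diff}, are bounded by $C\Omega$, and have uniformly
Lipschitz initial values. Quadratic barriers show that they attain these
values equicontinuously on compact sets. Hence
$\|v(\tau_0+h)-v(\tau_0)\|/\eta\to0$ as $h\to0$, uniformly in $\eta$ and $f$.
Taking $h=\eta^{1/4}$ gives $\varphi_\lambda=P_\lambda v(\tau_0)+o(\eta)$.
Now sum over $\lambda<2\mu$.
\end{proof}

\begin{proof}[Proof of sharpness in Theorem~\ref{main}]
Let $\varphi\in E^\perp$ be an eigenfunction with eigenvalue
$\lambda\in[\mu,2\mu)$. Take a smooth compactly supported $\zeta\ge0$ equal
to $1$ on the unit ball, and set
\[
\theta_0=\zeta\big(x/|\log\eta|\big)(\Psi+\eta\varphi).
\]
Since $|\varphi|/\Psi$ grows at most polynomially, this is a compactly
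supported release for small $\eta$. The function $f=(\theta_0-\Psi)/\eta$
satisfies the hypothesis of Proposition~\ref{proj} and tends to $\varphi$ in
$H$. Therefore $\varphi_\lambda=\eta\varphi+o(\eta)\neq0$. So every exponent
in the sum in \eqref{expansion} occurs, and in particular $\mu$ does.

Suppose now that $\varphi_\mu\ne0$ and that
$\theta-a'\Theta(x-x',t+t')=o(t^{-\beta-\mu})$ uniformly. The terms of
relative order $1$ and $T^{-1/2}$ give $a'=a$ and $x'=x_0$. What remains is
\[
T^{-\mu}\varphi_\mu=(t'-t_0)T^{-1}\big(W+o(1)\big)+o(T^{-\mu}).
\]
This is impossible, since $\varphi_\mu$ and $W$ are linearly independent.
\end{proof}

\section{Conclusions}

The step in diffusivity changes the decay exponent $\beta$, but symmetry
holds the slowest transient at exactly $t^{-1/2}$. Once the origin is chosen
optimally, a second anomalous exponent $\mu$ sets the accuracy of the
similarity solution. For $\epsilon>0$ this rate is faster than for linear
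diffusion in one dimension, and slower in every higher dimension. The
expansion requires neither a small step nor a release close to the
similarity solution. It does use positivity and Gaussian decay, and it
leaves open the behaviour of data that change sign or have algebraic tails.

\end{document}
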